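\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\val}{\operatorname{val}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}
\newcommand{\Budget}{\textsc{Budget}}
\newcommand{\Sweep}{\textsc{Sweep}}

\title{Short Proofs for Race Detection with One and Two Semaphores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the detection of race conditions in a trace of $n$ semaphore
operations performed by $p$ processors. Klein, Lu, and Netzer proved that
the problem is NP-complete for two semaphores. We obtain their theorem from
a single reduction whose proof takes half a page.

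For one semaphore, they showed that a given pair of operations can be tested
in $O(n)$ time, and that a table for all pairs can be built in
$O(np\log n)$ time. We derive both results from one greedy pass followed by
one pointer sweep, using only arrays and lists. The all-pairs bound improves
to $O(np)$, which is proportional to the size of the table.
\end{abstract}

\section{Introduction}

When processes share memory, the outcome of a run can depend on the order of
their accesses. A debugger that has recorded one run therefore needs to know
which of the observed orderings were forced by synchronization and which
were accidents of timing. With semaphores this is not evident from the
record. A $V$-operation adds one to a counter. A $P$-operation subtracts
one, and is delayed while the counter is zero. Nothing ties a $P$-operation
to the particular $V$-operation that happened to release it.

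We use the model of Klein, Lu, and Netzer~\cite{KLN}. A trace $G$ consists
of $p$ nonempty chains $C_1,\dots,C_p$, one for each processor, with $n$
nodes in all. Every node is a $P$- or $V$-operation on a semaphore, and all
semaphores start at zero. A \emph{subschedule} is an interleaving of
prefixes of the chains, and a \emph{schedule} is a subschedule that contains
every node. Either is \emph{valid} if no semaphore becomes negative while it
is executed. We write $v\to w$ if some valid subschedule contains both $v$
and $w$, with $v$ first. If $v$ came before $w$ in the recorded run, then
the two nodes form a \emph{race condition} exactly when $w\to v$.

Netzer and Miller~\cite{NM} established the intractability of such ordering
questions when the number of semaphores is unbounded. Klein, Lu, and
Netzer~\cite[Theorem~5.1]{KLN} showed that two semaphores already give
NP-completeness. Their proof encodes a sequencing problem on acyclic graphs
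with many semaphores, normalizes the resulting schedules, and then simulates
all those semaphores by two. We replace it by a direct reduction from
\textsc{3-Partition}. The encoding of the numbers is due to Warmuth and
Haussler~\cite[Lemma~3.2]{WH} (see also~\cite{AP}), who asked whether words
$a^tb^t$ can be shuffled into a word of $(a^Bb^B)^*$. What we add is that
one chain of semaphore operations can enforce this pattern, and that a
second chain turns the instance into a question about a race in a completed
run.

For one semaphore, Lu, Klein, and Netzer~\cite{LKN} handled a special class
of races in $O(n^{1.5}p)$ time. The general problem was solved
in~\cite[Theorems~3.5 and~4.2]{KLN}, in $O(n)$ time for one pair and
$O(np\log n)$ time for all pairs. Those algorithms rest on the hump
decomposition of Abdel-Wahab and Kameda~\cite{AK}, an optimization over
cuts, and two tree data structures. We need none of these, and we obtain
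$O(n)$ and $O(np)$ time from the same two procedures. Some ideas of the
earlier work remain. Running profitable stretches of chains first is the
greedy principle of~\cite{AK}. Stopping a chain at its most favorable point,
and treating one pair of chains at a time, both appear in~\cite{KLN}. The
new ingredient is Lemma~\ref{lem:recurrence}: the furthest possible progress
of one chain, as a function of the progress of another, obeys a recurrence
whose whole state is one pointer. The only outside result we use is the
strong NP-completeness of \textsc{3-Partition}.

Section~\ref{sec:prelim} sets up notation for one semaphore.
Sections~\ref{sec:single} and~\ref{sec:all} treat a single pair and all
pairs. Section~\ref{sec:np} proves NP-completeness and can be read
independently of the others.

\section{Preliminaries}
\label{sec:prelim}

Until Section~\ref{sec:np} there is one semaphore. We do not assume that
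$G$ has a valid schedule.

\subsection{Cuts and Debts}

Let $n_k$ be the length of $C_k$. The chain is at \emph{position}
$x\in\{0,\dots,n_k\}$ when exactly its first $x$ nodes have been executed.
Let $a_k(x)$ be the number of $V$'s minus the number of $P$'s among these
nodes, and put
\[
  m_k(x)=\max_{0\le x'\le x}a_k(x'),\qquad d_k(x)=m_k(x)-a_k(x).
\]
We call $d_k(x)$ the \emph{debt} of position $x$. Debts lie between $0$ and
$n_k$, position $0$ is debt-free, and the debts of consecutive positions
differ by at most one. The function $m_k$ is nondecreasing, and
\begin{equation}
  \label{eq:flat}
  d_k(x)>0 \quad\text{implies}\quad m_k(x)=m_k(x-1).
\end{equation}
As a sentinel we set $d_k(n_k+1)=\infty$.

A \emph{cut} is a vector $z=(z_1,\dots,z_p)$ of positions. Cuts are compared
coordinatewise. The value of the semaphore at $z$ is
\[
  \val(z)=\sum_k a_k(z_k)=\sum_k m_k(z_k)-\sum_k d_k(z_k).
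\]
A cut is \emph{reachable} if some valid subschedule ends at it.

\subsection{Stopping Early and Starting Ahead}

Two modifications of a subschedule preserve its validity.

\begin{lemma}
\label{lem:stop}
Let $z$ be reachable, and let $x\le z_k$ satisfy $a_k(x)\ge a_k(x')$
whenever $x\le x'\le z_k$. Then replacing $z_k$ by $x$ gives a reachable
cut.
\end{lemma}
\begin{proof}
Take a valid subschedule ending at $z$ and delete the nodes of $C_k$ after
the $x$-th. In each cut visited, a $k$-th coordinate $x'>x$ is replaced by
$x$. This does not lower the value.
\end{proof}

\begin{lemma}
\label{lem:join}
If $c$ and $z$ are reachable and $d_k(c_k)=0$ for all $k$, then the
coordinatewise maximum $c\vee z$ is reachable.
\end{lemma}
\begin{proof}
Run a valid subschedule for $c$, and then one for $z$, skipping the nodes
already executed. Where the latter subschedule visited a cut $u$, we now
visit $c\vee u$. Its value is at least $\val(u)$, because
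$a_k(c_k)=m_k(c_k)\ge a_k(u_k)$ whenever $c_k\ge u_k$.
\end{proof}

\section{Algorithm for Single Pair}
\label{sec:single}

Fix two different chains $C_i$ and $C_j$. A position $y$ of $C_j$ is
\emph{attainable} if $z_j=y$ for some reachable cut $z$. The attainable
positions form an interval starting at $0$. For attainable $y$, define:
\begin{itemize}
\item $\reach(y)$, the largest $z_i$ over all reachable cuts $z$ with
  $z_j=y$;
\item $\last(y)$, the largest number of nodes of $C_i$ that come before the
  $y$-th node of $C_j$ in a valid subschedule containing that node, with
  $\last(0)=0$.
\end{itemize}
If $v$ is the $x$-th node of $C_i$ and $w$ is the $y$-th node of $C_j$, then
\begin{equation}
  \label{eq:query}
  v\to w \quad\text{if and only if}\quad
  y\text{ is attainable and }x\le\last(y).
\end{equation}

\subsection{Basic Idea}

We first compute a \emph{budget} $b(y)$, the largest value the semaphore can
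have while $C_j$ is at position $y$. It does not depend on $i$, and it is
all we need to know about the other $p-2$ chains. We then let $y$ increase
and move a pointer along $C_i$. When the budget falls, the pointer backs up
to the nearest position whose debt it can afford. When the budget rises, the
pointer advances until it meets a debt it cannot afford. The positions at
which it halts are the values of $\last$ and $\reach$.

\subsection{The Algorithm}

Figure~\ref{fig:alg} shows the two procedures. $\Budget$ maintains a cut
$e$, which need not be reachable, and the number $s=\sum_k m_k(e_k)$. During
iteration $y$, a chain $C_k$ is \emph{eligible} if $d_k(e_k+1)\le s$ and, in
the case $k=j$, also $e_j<y$.

$\Sweep$ uses two tables for $C_i$. Let $\up(x)$ be the first position after
$x$ with larger debt, possibly the sentinel. For $d_i(x)>0$, let $\down(x)$
be the last position before $x$ with smaller debt.

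\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{4.4in}
\begin{tabbing}
\quad\ \=\quad\=\quad\=\kill
Procedure $\Budget(j)$\\
1\>$e:=(0,\dots,0)$; $s:=0$;\\
2\>For $y:=0$ to $n_j$ do\\
3\>\>While some chain $C_k$ is eligible do\\
4\>\>\>$s:=s+m_k(e_k+1)-m_k(e_k)$; $e_k:=e_k+1$;\\
5\>\>If $e_j<y$ then stop;\\
6\>\>$b(y):=s-d_j(y)$;\\[1.5ex]
Procedure $\Sweep(i,j)$\\
1\>$x:=0$;\\
2\>For each $y$ with $b(y)$ defined, in increasing order, do\\
3\>\>If $d_i(x)>b(y)$ then $x:=\down(x)$;\\
4\>\>Report $x$ as $\last(y)$;\\
5\>\>While $d_i(x+1)\le b(y)$ do $x:=\up(x+1)-1$;
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Computing the budgets of $C_j$, and from them the values
$\last(y)$.}
\label{fig:alg}
\end{figure}

\subsection{Correctness}

At any moment of $\Budget$, let $c_k$ be the last debt-free position of
$C_k$ not after $e_k$. By~\eqref{eq:flat},
\begin{equation}
  \label{eq:park}
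  m_k(x)=a_k(c_k)\qquad\text{for }c_k\le x\le e_k .
\end{equation}
In particular, $\val(c)=s$.

\begin{lemma}
\label{lem:greedy}
The following hold for $\Budget(j)$.
\begin{enumerate}
\item The cut $c$ is always reachable, and $d_k(x)\le s$ for all $k$ and all
  $x\le e_k$.
\item At Step~5 of iteration $y$, every reachable cut $z$ with $z_j\le y$
  satisfies $z\le e$.
\item The procedure defines $b(y)$ exactly for the attainable $y$, and
  $b(y)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bound on debts holds because only eligible chains advance and $s$
never decreases. Suppose that $c$ is reachable. From $c$ we can run any one
chain $C_k$ up to $e_k$, since by~\eqref{eq:park} the values on the way are
$s-d_k(x)\ge0$. Step~4 changes $c$ only when position $e_k+1$ is debt-free.
In that case the run can take one more step, to a value of at least $s$, and
it ends at the new $c$.

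(2) Suppose not. Follow a valid subschedule to $z$, and let $u$ be the first
cut visited with $u\not\le e$. Then $u_k=e_k+1$ for one $k$, and
$u_\ell\le e_\ell$ for $\ell\ne k$. If $k=j$, then $e_j<z_j\le y$. As $C_k$
is not eligible, it follows that $d_k(u_k)>s\ge0$. Now~\eqref{eq:flat} gives
$m_k(u_k)=m_k(e_k)$, so $\val(u)\le s-d_k(u_k)<0$, a contradiction.

(3) If $e_j<y$ at Step~5, then by (2) neither $y$ nor any later position is
attainable. Otherwise $e_j=y$, and running $C_j$ from $c$ as in (1) attains
$y$ with value $b(y)\ge0$.
\end{proof}

The next lemma contains everything else that we need about the budgets.

\begin{lemma}
\label{lem:budget}
Let $y$ be attainable.
\begin{enumerate}
\item For $y\ge1$, we have $b(y)=b(y-1)-1$ if the $y$-th node of $C_j$ is a
  $P$, and $b(y)>b(y-1)$ if it is a $V$.
\item Every reachable cut $z$ with $z_j=y$ has $\val(z)\le b(y)-d_i(z_i)$.
\item Equality holds in (2) for some such cut with $z_i=\reach(y)$.
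\end{enumerate}
\end{lemma}
\begin{proof}
Take $e$, $c$, and $s$ at the end of iteration $y$, so that $e_j=y$.

(1) We have $b(y)=a_j(y)+\sum_{k\ne j}m_k(e_k)$, and the sum never
decreases. If the $y$-th node is a $P$, advancing $e_j$ over it leaves $s$
unchanged. Then no other chain becomes eligible in iteration $y$, and the
sum is unchanged too.

(2) By Lemma~\ref{lem:greedy}(2), $z\le e$. Hence $\sum_k m_k(z_k)\le s$ and
$\val(z)\le s-d_j(y)-d_i(z_i)$.

(3) Take a reachable $u$ with $u_j=y$ and $u_i=\reach(y)$. By
Lemma~\ref{lem:join}, $c\vee u$ is reachable, and it lies between $c$ and
$e$. By~\eqref{eq:park} and Lemma~\ref{lem:stop}, we may move every chain
$C_k$ with $k\ne i,j$ back to $c_k$. The resulting reachable cut $z$ has
$z_j=y$ and $z_i\ge u_i$, so $z_i=\reach(y)$. It has $\sum_k m_k(z_k)=s$
by~\eqref{eq:park}, and only $C_i$ and $C_j$ can be in debt. Therefore
$\val(z)=s-d_j(y)-d_i(z_i)$.
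\end{proof}

\begin{lemma}
\label{lem:recurrence}
Let $y$ be attainable.
\begin{enumerate}
\item For $y\ge1$, $\last(y)$ is the largest $x\le\reach(y-1)$ with
  $d_i(x)\le b(y)$.
\item $\reach(y)+1$ is the smallest $x>\last(y)$ with $d_i(x)>b(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w$ be the $y$-th node of $C_j$, let $r=\reach(y-1)$, and let $x$ be
as in the statement. It exists because $d_i(0)=0$. Take a valid subschedule
in which $\last(y)$ nodes of $C_i$ precede $w$. The cut just before $w$
shows that $\last(y)\le r$. The cut just after $w$ shows, by
Lemma~\ref{lem:budget}(2), that $d_i(\last(y))\le b(y)$. So $\last(y)\le x$.

For the reverse inequality, let $z$ be the cut given by
Lemma~\ref{lem:budget}(3) for $y-1$. If $w$ is a $V$, it can be executed at
$z$, and $\last(y)\ge r\ge x$. Suppose $w$ is a $P$. All positions in
$(x,r]$ have debt greater than $b(y)$, and $b(y)\ge d_i(x)\ge0$.
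By~\eqref{eq:flat}, $m_i$ is constant on $[x,r]$, so $a_i$ attains its
maximum over $[x,r]$ at $x$. Lemma~\ref{lem:stop} lets us replace $z_i$ by
$x$. The new cut has value
\[
  b(y-1)-d_i(x)=b(y)+1-d_i(x)\ge1,
\]
so $w$ can be executed there. Hence $\last(y)\ge x$.

(2) Now let $r=\reach(y)$, so that $r\ge\last(y)$, and let $z$ be the cut
given by Lemma~\ref{lem:budget}(3) for $y$. Follow a valid subschedule to
$z$. When $C_j$ arrives at $y$, the chain $C_i$ is at or before $\last(y)$.
Thus $C_i$ visits every position in $[\last(y),r]$ while $C_j$ is at $y$. By
Lemma~\ref{lem:budget}(2), all these positions have debt at most $b(y)$.

If also $d_i(r+1)\le b(y)$, then $r<n_i$. Since $m_i$ is nondecreasing,
executing the next node of $C_i$ at $z$ gives a value of at least
$b(y)-d_i(r+1)\ge0$. This contradicts the maximality of $r$.
\end{proof}

It follows by induction on $y$ that $\Sweep$ has $x=\last(y)$ at Step~4 and
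$x=\reach(y)$ after Step~5. The first claim is clear for $y=0$. For
$y\ge1$, Step~3 starts from $x=\reach(y-1)$, and Lemma~\ref{lem:budget}
gives $d_i(x)\le b(y-1)\le b(y)+1$. So either $x$ or $\down(x)$, as chosen
in Step~3, is the position described in Lemma~\ref{lem:recurrence}(1). Each
jump in Step~5 crosses only positions of debt at most $d_i(x+1)\le b(y)$,
and the loop ends when $d_i(x+1)>b(y)$. By Lemma~\ref{lem:recurrence}(2), it
ends at $\reach(y)$.

\subsection{Implementation}
\label{sec:impl}

\paragraph{Tables.}
One scan of each chain gives $m_k$ and $d_k$. Because debts change by at
most one at a time, $\down(x)$ is the nearest earlier position of debt
$d_i(x)-1$. Likewise $\up(x)$ is the nearest later position of debt
$d_i(x)+1$, or the sentinel if there is none. One scan in each direction,
with an array indexed by debt, gives both tables in $O(n_i)$ time.

\paragraph{Budgets.}
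Step~4 of $\Budget$ is executed at most $n$ times. To find an eligible chain
in constant time, test $C_j$ directly, and keep the other chains with
$e_k<n_k$ in two linked lists, the eligible and the waiting. A waiting chain
has $d_k(e_k)\le s<d_k(e_k+1)$, and hence $d_k(e_k+1)=s+1$. So whenever $s$
increases, we append the entire waiting list to the eligible list. Apart
from this, only the chain just advanced can change lists. Thus $\Budget(j)$
takes $O(n)$ time.

\paragraph{Jumps.}
For a fixed $y$, the debts $d_i(x+1)$ that pass the test in Step~5 of
$\Sweep$ are strictly increasing and at most
$\hat b(y):=\min\{b(y),n_i\}$. So there are at most $n_i+1$ jumps for $y=0$.
Let $y\ge1$. If Step~3 moves $x$, then $d_i(x+1)>b(y)$ and there is no jump.
Otherwise $x=\reach(y-1)$, so the first debt tested exceeds $b(y-1)$. In
both cases there are at most $\max\{0,\hat b(y)-\hat b(y-1)\}$ jumps. The
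function $\hat b$ stays between $0$ and $n_i$ and falls by at most one per
step, so its rises add up to at most $n_i+n_j$. Thus $\Sweep(i,j)$ takes
$O(n_i+n_j)$ time.

\begin{theorem}
\label{thm:single}
In a trace of $n$ operations on one semaphore, whether $v\to w$ can be
decided in $O(n)$ time for any two nodes $v$ and $w$.
\end{theorem}
\begin{proof}
Let $v\in C_i$ and $w\in C_j$, and run $\Budget(j)$. If $i\ne j$, run
$\Sweep(i,j)$ and apply~\eqref{eq:query}. If $i=j$, then $v\to w$ exactly
when $v$ is earlier in the chain and the position of $w$ is attainable.
\end{proof}

\section{Algorithm for All Pairs}
\label{sec:all}

For a node $w$ and a chain $C_i$, let $\last_i(w)$ be the largest $x$ such
that the $x$-th node $v$ of $C_i$ satisfies $v\to w$, or $0$ if there is
none. The nodes $v\in C_i$ with $v\to w$ form a prefix of $C_i$. So this
table of $np$ numbers answers any query with one comparison. The table
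defined in~\cite{KLN} lists instead $\first_j(v)$, the first node
$w\in C_j$ with $v\to w$, if any. We compute both.

\begin{theorem}
\label{thm:all}
For a trace of $n$ operations on one semaphore in $p$ chains, all values
$\last_i(w)$ and $\first_j(v)$ can be computed in $O(np)$ time, using $O(n)$
space besides the output. Afterwards, whether $v\to w$ can be decided in
$O(1)$ time for any $v$ and $w$.
\end{theorem}
\begin{proof}
For each $j$, run $\Budget(j)$ once, and then $\Sweep(i,j)$ for each
$i\ne j$. Let $w$ be the $y$-th node of $C_j$. If $y$ is attainable, then
$\last_i(w)$ is the reported value $\last(y)$ for $i\ne j$, and it is $y-1$
for $i=j$. Otherwise $\last_i(w)=0$.

If $v$ is the $x$-th node of $C_i$, then $\first_j(v)$ is the first
$w\in C_j$ with $\last_i(w)\ge x$. This node can only move forward as $x$
grows, so one simultaneous scan of $C_i$ and $C_j$ finds it for all
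$v\in C_i$. By Section~\ref{sec:impl}, the total time is
\[
  \sum_j O(n)+\sum_{i,j}O(n_i+n_j)=O(np).
\]
Only one $j$ and one pair $(i,j)$ are being processed at any time, so the
working space is $O(n)$.
\end{proof}

We answer queries from $\last$ because the nodes $w\in C_j$ with $v\to w$
need not form a suffix of $C_j$, even if $G$ has a valid schedule. For
example, let $C_1$ be a single $P$-operation $v$, and let $C_2=VVPPV$. For
$y=0,\dots,5$, the budgets of $C_2$ are $0,1,2,1,0,1$, and the values
$\last(y)$ are $0,0,1,1,0,0$. So $v$ can precede the second and third nodes
of $C_2$, but executing it before the fourth leads to deadlock.

One may prefer to ask only whether $v$ can be executed while $w$ has not yet
been. For the $x$-th node of $C_i$ and the $y$-th node of $C_j$, $i\ne j$,
this holds exactly when $x\le\reach(y')$ for some attainable $y'<y$. The
same sweeps therefore answer that question within the same bounds.

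\section{NP-completeness}
\label{sec:np}

\begin{theorem}
\label{thm:np}
For traces that use two or more semaphores, deciding whether $w\to v$ is
NP-complete. This holds for exactly two semaphores, even when the input
includes a valid schedule in which $v$ precedes $w$.
\end{theorem}
\begin{proof}
A valid subschedule is a certificate, so the problem is in NP. For hardness
it suffices to use two semaphores, since a further semaphore can be added as
a chain with one $V$-operation.

An instance of \textsc{3-Partition} consists of positive integers $B$ and
$t_1,\dots,t_{3q}$, with $B/4<t_k<B/2$ and $\sum_k t_k=qB$. It asks whether
the indices can be split into $q$ triples, each of weight $B$, where index
$k$ has weight $t_k$. This is NP-complete even when the numbers are written
in unary~\cite[Problem~SP15]{GJ}. Write $P_1,V_1$ and $P_2,V_2$ for the
operations on the two semaphores, and use exponents for repetition. We build
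the following trace of $5qB$ nodes:
\[
\begin{array}{lll}
  \text{item chains:}   & P_1^{\,t_k}\,V_2^{\,t_k}
      & \text{for } k=1,\dots,3q;\\[0.5ex]
  \text{control chain:} & \bigl(V_1^{\,B}\,P_2^{\,B}\bigr)^q
      & \text{with last node } w;\\[0.5ex]
  \text{spare chain:}   & V_1^{\,qB}
      & \text{with first node } v.
\end{array}
\]
Running the spare chain, then the item chains, and then the control chain
gives a valid schedule in which $v$ precedes $w$. We show that $w\to v$ if
and only if the partition exists.

Suppose it exists. For each triple in turn, run a block $V_1^B$ of the
control chain, the three item chains, and a block $P_2^B$ of the control
chain. Then run the spare chain. This is a valid schedule in which $w$
precedes $v$.

Conversely, take a valid subschedule in which $w$ precedes $v$. For
$r=1,\dots,q$, consider the moment when the control chain completes its
$r$-th block $P_2^B$. The spare chain has not started, so exactly $rB$
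operations $V_1$ and $rB$ operations $P_2$ have been executed. Let $A_r$ be
the set of items whose chains have executed at least one $V_2$ by then.
These chains have executed all their $P_1$'s, so $A_r$ has weight at most
$rB$. They have also supplied every $V_2$ executed so far, so $A_r$ has
weight at least $rB$.

Put $A_0=\emptyset$. As $A_0\subseteq A_1\subseteq\dots\subseteq A_q$, the
$q$ sets $A_r\setminus A_{r-1}$ are disjoint, and each has weight exactly
$B$. Since $B/4<t_k<B/2$, each of them is a triple. They form the required
partition.
\end{proof}

\end{document}
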